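# The planar chain rule without level sets, and a short proof of the weak Sard criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev and Korobkov proved that every compactly supported divergence-free field $v\in L^2(\mathbb R^2)$ has the chain rule property, and that the exponent $2$ is sharp. We give a short elementary proof. It uses no level sets, no coarea formula and no planar topology. The key fact is that a steady density $\rho$ is a Borel function of the stream functions of $v$ and $\rho v$, and that this can be checked on countably many straight lines. We also give a short proof of their second main theorem, the equivalence of the weak Sard property, renormalization and uniqueness.

## 1. Introduction

Let $v\in L^p(\mathbb R^2;\mathbb R^2)$ be compactly supported and divergence-free. Then $v=\nabla^\perp f=(-\partial_2f,\partial_1f)$ for a unique compactly supported $f\in W^{1,p}(\mathbb R^2)$, called the *stream function*. The field has the *chain rule property* if
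$$
\operatorname{div}(\rho v)=0\quad\Longrightarrow\quad \operatorname{div}(\beta(\rho)v)=0
$$
for all $\rho\in L^\infty(\mathbb R^2)$ and $\beta\in C^1(\mathbb R)$.

**Theorem A** ([GK, Theorem 1.4]). *If $p\ge2$, every compactly supported divergence-free $v\in L^p(\mathbb R^2)$ has the chain rule property. If $1\le p<2$, some such field does not.*

The second theorem concerns bounded weak solutions of
$$
\partial_t\rho+\operatorname{div}(\rho v)=0\quad\text{in }(0,T)\times\mathbb R^2,\qquad \rho|_{t=0}=\rho_0. \tag{1}
$$
The field has the *renormalization property* if, for every $T>0$, every such solution and every $\beta\in C^1(\mathbb R)$, the function $\beta(\rho)$ solves (1) with datum $\beta(\rho_0)$.

For this theorem $f$ is precisely represented: $f(x)$ is the limit of the averages of $f$ over $B(x,\varepsilon)$ as $\varepsilon\to0$ when a finite limit exists, and is $0$ otherwise. Put $Z=\{v=0\}$. Let $E^*$ be the union of all connected components $C$ of level sets of $f$ with $\mathcal H^1(C)>0$. The *weak Sard property* says that the image under $f$ of Lebesgue measure on $Z\cap E^*$ is singular. Writing $|\cdot|$ for Lebesgue measure, this means
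$$
|(Z\cap E^*)\setminus f^{-1}(N)|=0\quad\text{for some Borel null set }N\subset\mathbb R. \tag{2}
$$

**Theorem B** ([GK, Theorem 1.5]). *For $p\ge2$ the following are equivalent:*

*(i) $f$ has the weak Sard property;*

*(ii) $v$ has the renormalization property;*

*(iii) bounded weak solutions of (1) are unique.*

Since $v$ has compact support, the assertions for $p\ge2$ reduce to $p=2$.

### Previous results and proofs

For bounded fields, the chain rule is due to Bianchini and Gusev [BG], and the uniqueness criterion to Alberti, Bianchini and Crippa [ABC14]. Both rest on the structure theory of Lipschitz level sets [ABC13]. The counterexample for $p<2$ goes back to Nelson; see [Ai].

To my knowledge, [GK] contains the only previous proofs of Theorems A and B in full. The later paper [DG] quotes them and studies the chain rule with a source. The paper [GKPZ] relates renormalization to essential skew-adjointness in every dimension.

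The proof of Theorem A in [GK] reduces the equation to closed level curves. It uses the coarea formula, the structure theory of sets of finite perimeter, the decomposition of their boundaries into Jordan curves [ACMM], and the decomposition of $f$ into monotone functions [BT, GK2]. The proof of Theorem B also needs a pointwise theory of Sobolev level sets [GK, §§5–6], disintegration, a one-dimensional non-uniqueness theorem, and measurable selection.

### What is new

The contribution is the proofs. Theorem A follows from this stronger statement.

**Theorem C.** *Let $v\in L^2(\mathbb R^2;\mathbb R^2)$ be compactly supported, let $\rho\in L^\infty(\mathbb R^2)$, and suppose $\operatorname{div}v=\operatorname{div}(\rho v)=0$. Let $f,g$ be the stream functions of $v,\rho v$, and put $u=(f,g)$. Then:*

*(a) $\operatorname{div}(\Phi(u)v)=0$ for every bounded Borel $\Phi:\mathbb R^2\to\mathbb R$;*

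*(b) $\rho=\theta(u)$ a.e. on $\{v\ne0\}$ for some bounded Borel $\theta:\mathbb R^2\to\mathbb R$.*

Taking $\Phi=\beta\circ\theta$ gives the chain rule. Section 2 proves Theorem C and gives the counterexample, using only basic measure theory and Sobolev calculus. The argument also covers unbounded densities (Remark 3).

Sections 3–5 prove Theorem B. Necessity of the weak Sard property follows from a comparison argument and the Hahn–Banach theorem, with no construction of a non-unique solution. Sufficiency follows from an elementary non-branching lemma and the superposition principle. That principle is a general theorem, valid in all dimensions whether or not uniqueness holds. Neither direction uses sets of finite perimeter, monotone decomposition, or any lemma proved in [GK].

Several ideas are borrowed. Testing with functions of the stream function, and excluding triods from level sets, come from [ABC13, ABC14] and are also used in [GK]. Theorem C is motivated by the fact that Lipschitz maps of rank at most one factor through trees [WY], although we do not use that fact. Superposition was combined with stream functions in [BBG]. Deriving well-posedness from non-branching follows [Am, BB]. The link between the weak Sard property and locality of the divergence appears in [ABC13, BBG, GK].

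## 2. Proof of Theorems C and A

### Two elementary lemmas

**Lemma 1.** *Let $\mu$ be a $\sigma$-finite Borel measure on a Polish space $\mathcal X$. Let $e:\mathcal X\to\mathbb R^2$ be continuous and $r:\mathcal X\to\mathbb R$ be Borel. Suppose that, on a set of full measure, $e(x)=e(x')$ implies $r(x)=r(x')$. Then $r=\theta\circ e$ a.e. for a Borel function $\theta$, which is bounded if $r$ is.*

*Proof.* By Lusin's theorem, almost all of that set is covered by compact subsets $K_n$ on which $r$ is continuous. Define $\theta(e(x))=r(x)$ for $x\in\bigcup_nK_n$, and $\theta=0$ elsewhere. Then $\theta$ is continuous on each compact set $e(K_n)$, so it is Borel. ∎

The next lemma is a form of the classical fact that two rectifiable curves have the same tangent at almost every common point.

**Lemma 2.** *Let $u_j=(f_j,g_j):\mathbb R\to\mathbb R^2$, $j\in\mathbb N$, be absolutely continuous, with $g_j'=r_jf_j'$ a.e. for Borel functions $r_j$. Then there is a single Borel function $\theta$ such that*
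$$
g_j'=\theta(u_j)f_j'\quad\text{a.e., for every }j.
$$
*It is bounded if the $r_j$ are uniformly bounded.*

*Proof.* Let $A_j$ be the set where $u_j$ is differentiable, $f_j'\ne0$ and $g_j'=r_jf_j'$. Call $(s,t)\in A_j\times A_k$ a *crossing* if $u_j(s)=u_k(t)$ and $r_j(s)\ne r_k(t)$. We allow $j=k$.

A crossing is a zero of $(s,t)\mapsto u_j(s)-u_k(t)$ at which the differential is invertible, so it is an isolated zero. Hence there are only countably many crossings. After their coordinates are deleted from the sets $A_j$, the value $r_j(s)$ depends only on the point $u_j(s)$.

Apply Lemma 1 on $\mathbb N\times\mathbb R$, with Lebesgue measure restricted to the sets $\{j\}\times A_j$. It gives $r_j=\theta(u_j)$ a.e. on $A_j$. Outside $A_j$ we have $f_j'=g_j'=0$ a.e. ∎

### Proof of Theorem C

Fix Borel representatives of $v$ and $\rho$, with $\rho$ bounded everywhere.

Let $w$ be an integrable, compactly supported Borel vector field. Call a height $b\in\mathbb R$ *good for $w$* if $w_2(\cdot,b)\in L^1(\mathbb R)$ and
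$$
\int_{-\infty}^a w_2(s,b)\,ds=-\int_{-\infty}^b w_1(a,t)\,dt\qquad\text{for a.e. }a. \tag{3}
$$
If $\operatorname{div}w=0$, both sides of (3) equal the stream function of $w$ at a.e. $(a,b)$, by absolute continuity on lines. So in that case almost every height is good.

We use the Borel representative
$$
u(a,b)=\int_{-\infty}^a(v_2,\rho v_2)(s,b)\,ds, \tag{4}
$$
with $u(\cdot,b)=0$ when $v_2(\cdot,b)\notin L^1(\mathbb R)$.

**Step 1: smooth $\Phi$.** If $\Phi\in C^1_c(\mathbb R^2)$, then $\Phi(u)\in W^{1,2}_{\rm loc}$. Since $v\in L^2$, the product rule applies. As $\nabla g=\rho\nabla f$, it gives
$$
\operatorname{div}(\Phi(u)v)=\big(\partial_1\Phi(u)+\rho\,\partial_2\Phi(u)\big)\,v\cdot\nabla f=0.
$$
This is the only use of the exponent $2$.

**Step 2: Borel $\Phi$.** Choose a countable family $\mathcal F\subset C^1_c(\mathbb R^2)$ that is uniformly dense in $C_c(\mathbb R^2)$. Let $G$ be the set of heights that are good for $v$, for $\rho v$, and for all $\Phi(u)v$ with $\Phi\in\mathcal F$. By Step 1, $G$ has full measure.

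Consider the class of bounded Borel functions $\Phi$ such that
$$
\operatorname{div}(\Phi(u)v)=0\quad\text{and every }b\in G\text{ is good for }\Phi(u)v. \tag{5}
$$
This class is closed under bounded pointwise limits of sequences. Indeed, dominated convergence applies, because $v\in L^1(\mathbb R^2)$, $v_2(\cdot,b)\in L^1(\mathbb R)$ for $b\in G$, and $v_1(a,\cdot)\in L^1(\mathbb R)$ for a.e. $a$. The class contains $\mathcal F$, hence $C_c(\mathbb R^2)$, hence all bounded Borel functions. This proves (a). Note that $G$ does not depend on $\Phi$.

**Step 3: countably many lines determine $\rho$.** Choose a sequence $b_j\in G$ that is dense in $\mathbb R$. By (4), Lemma 2 applies to the curves $u(\cdot,b_j)$ with $r_j=\rho(\cdot,b_j)$. It gives a bounded Borel $\theta$ such that the field
$$
w=(\rho-\theta(u))\,v
$$
satisfies $w_2(\cdot,b_j)=0$ a.e., for every $j$.

By (5), $w$ is divergence-free and every $b_j$ is good for $w$. So (3) gives, for a.e. $a$,
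$$
\int_{-\infty}^{b}w_1(a,t)\,dt=0\qquad\text{for all }b\in\{b_1,b_2,\dots\}.
$$
By continuity in $b$, this holds for all $b\in\mathbb R$. Thus the stream function of $w$ vanishes, and $w=0$ a.e. This is (b). ∎

### Proof of Theorem A

For $p\ge2$, Theorem C shows that $\beta(\rho)v=(\beta\circ\theta)(u)\,v$ is divergence-free.

For $p<2$ we use a variant of Nelson's example. The map $F(s,\sigma)=(s,\sigma(1-|s|))$ sends $(-1,1)^2$ bijectively onto $\Omega=\{|x_1|+|x_2|<1\}$, with Jacobian $1-|s|$. For $r\in L^\infty(-1,1)$ define
$$
w_r(F(s,\sigma))=\frac{r(\sigma)}{1-|s|}\,\partial_sF(s,\sigma),\qquad w_r=0\ \text{ outside }\Omega.
$$
Then $\int|w_r|^p\le C\int_{-1}^1(1-|s|)^{1-p}\,ds<\infty$. For a test function $\varphi$,
$$
\int w_r\cdot\nabla\varphi\,dx=\iint r(\sigma)\,\partial_s(\varphi\circ F)\,ds\,d\sigma
=\big(\varphi(1,0)-\varphi(-1,0)\big)\int_{-1}^1r\,d\sigma.
$$
So $w_r$ is divergence-free exactly when $\int r=0$.

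Take $v=w_{\operatorname{sgn}}$. Let $\rho(F(s,\sigma))=2\sigma-1$ for $\sigma>0$, and $\rho=0$ elsewhere. Then $v$ and $\rho v$ are divergence-free. The field $\rho^2v$ is not, because $\int_0^1(2\sigma-1)^2\,d\sigma=1/3$. ∎

**Remark 3 (unbounded densities).** Suppose that $v\in L^p$ and $\rho v\in L^{p'}$ are compactly supported and divergence-free, where $1/p+1/p'=1$. Then $\operatorname{div}(\beta(\rho)v)=0$ for every Borel $\beta$ with $\beta(\rho)v\in L^1$. In particular, this applies to $\rho\in L^q$ when $2/p+1/q\le1$.

To see this, take $\Phi(u)=\phi(f)\psi(g)$ in Step 1, with $\phi,\psi\in C^1_c(\mathbb R)$. The field $\phi(f)v=\nabla^\perp\int_0^f\phi$ is divergence-free and lies in $L^p$, while $\psi(g)\in W^{1,p'}_{\rm loc}$. So $\Phi(u)v$ is divergence-free, and by symmetry so is $\Phi(u)\rho v$. Sums of such products are uniformly dense in $C_c(\mathbb R^2)$, so Step 2 holds for both fields. Step 3, applied to $w=\mathbf 1_{\{|\theta(u)|\le n\}}(\rho-\theta(u))v$ for each $n$, gives $\rho v=\theta(u)v$. Finally, truncate $\beta\circ\theta$ and use dominated convergence.

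## 3. Standard facts used for Theorem B

From now on $f$ is precisely represented, and $L_y=\{f=y\}$. Fix an open ball $D$ containing the support of $v$, and a Borel representative of $v$ that vanishes outside its support. Put $P=\{v\ne0\}=\mathbb R^2\setminus Z$.

After modification on a null set of times, a bounded weak solution of (1) is a weak-$*$ continuous curve $t\mapsto\rho_t\in L^\infty$ with
$$
\int(\rho_t-\rho_0)\varphi\,dx=\int_0^t\!\!\int\rho_s\,v\cdot\nabla\varphi\,dx\,ds\qquad(0\le t\le T,\ \varphi\in C_c^\infty(\mathbb R^2)). \tag{6}
$$
Conversely, (6) for a.e. $t$ implies (1). Note that $\rho_t=\rho_0$ outside $D$.

We use the following classical results.

**(F1) Existence** (cf. [DL]). For $\rho_0,S\in L^\infty(\mathbb R^2)$, the equation $\partial_t\rho+\operatorname{div}(\rho v)=S$ has a bounded solution on $[0,T]$ with datum $\rho_0$. It can be taken nonnegative if $\rho_0,S\ge0$. It can be taken with values in $[0,1]$ if $S=0$ and $0\le\rho_0\le1$. To obtain it, mollify $v$, solve along characteristics, and take a weak-$*$ limit.

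**(F2) Coarea formula** [MSZ, Theorem 1.1]. For precisely represented $f\in W^{1,1}(\mathbb R^2)$ and measurable $A$,
$$
\int_A|\nabla f|\,dx=\int_{\mathbb R}\mathcal H^1(A\cap L_y)\,dy.
$$

**(F3) Lusin approximation** [EG, §6.6]. Outside a null set $X$, the plane is a countable disjoint union of compact sets, on each of which $f$ and $\nabla f$ agree with a $C^1$ function and its gradient.

**(F4) Superposition principle** [AGS, Theorem 8.2.1]. Let $I$ be a compact interval. Let $(\mu_t)_{t\in I}$ be a narrowly continuous family of finite nonnegative measures of constant mass. Suppose $\partial_t\mu_t+\operatorname{div}(v\mu_t)=0$ and $\int_I\int|v|^2\,d\mu_t\,dt<\infty$. Then there is a finite nonnegative measure $\eta$ on $C(I;\mathbb R^2)$, concentrated on integral curves of $v$, with $(e_t)_\#\eta=\mu_t$ for all $t$. Here $e_t(\gamma)=\gamma(t)$, and an *integral curve* is an absolutely continuous $\gamma$ with $\dot\gamma=v(\gamma)$ a.e.

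**(F5) Moore's theorem** [Mo]. A *triod* is a union of three arcs that share one endpoint and are otherwise disjoint. Every family of pairwise disjoint triods in the plane is countable.

## 4. Proof of (ii) ⇒ (iii) ⇒ (i)

Assume (ii), and let $\rho$ be a bounded solution with $\rho_0=0$. Apply (6) to $\rho^2$, with $\varphi\ge0$ equal to $1$ on an arbitrarily large ball containing $D$. This gives $\int\rho_t^2\varphi=0$ for a.e. $t$, so $\rho=0$. By linearity, (iii) holds.

Now assume (iii).

**Step 1: if $R,Q\in L^\infty(\mathbb R^2)$ and $\operatorname{div}(Rv)=Q$, then $Q=0$ a.e. on $Z$.**

Take $M\ge\max(\|R\|_\infty,\|Q\|_\infty)$ and put
$$
\rho_t=(R+M+Mt)\mathbf 1_P-tQ\,\mathbf 1_Z.
$$
Then $\rho_0\ge0$, and
$$
\partial_t\rho+\operatorname{div}(\rho v)=M\mathbf 1_P-Q\mathbf 1_Z+Q=(M+Q)\mathbf 1_P\ge0.
$$
By (F1), there is a nonnegative bounded solution with the same datum and source. By (iii), applied to the difference, it equals $\rho$. Hence $Q\le0$ a.e. on $Z$. Replacing $(R,Q)$ by $(-R,-Q)$ proves the claim.

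**Step 2: there are $\varphi_n\in C_c^\infty(\mathbb R^2)$ with**
$$
\sum_n\big(\|\varphi_n-\mathbf 1_P\|_1+\|v\cdot\nabla\varphi_n\|_1\big)<\infty. \tag{7}
$$

Let $V=\{(\varphi,v\cdot\nabla\varphi):\varphi\in C_c^\infty\}\subset L^1\times L^1$. A pair $(Q,R)\in L^\infty\times L^\infty$ annihilates $V$ exactly when $\operatorname{div}(Rv)=Q$. For such a pair, and a test function $\zeta$ equal to $1$ on $D$, Step 1 gives
$$
\int Q\mathbf 1_P=\int Q\zeta=-\int Rv\cdot\nabla\zeta=0.
$$
By the Hahn–Banach theorem, $(\mathbf 1_P,0)$ lies in the closure of $V$. This gives (7).

**Step 3: the weak Sard property.** By (7), the Borel set $W=\{x:\varphi_n(x)\to1\}$ equals $P$ up to a null set.

Let $X$ be as in (F3). The map $(f,\varphi_n)$ has Jacobian $v\cdot\nabla\varphi_n$. By the area formula for $C^1$ maps, the $\sigma$-compact set $(f,\varphi_n)(\mathbb R^2\setminus X)$ has area at most $\|v\cdot\nabla\varphi_n\|_1$. Fubini's theorem and (7) give
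$$
\int_{\mathbb R}\sum_n|\varphi_n(L_y\setminus X)|\,dy<\infty.
$$
Also $\nabla f=0$ a.e. on $X\cup W^c$. So (F2) gives $\mathcal H^1(L_y\cap(X\cup W^c))=0$ for a.e. $y$. Since each $\varphi_n$ is Lipschitz, there is a Borel null set $N$ such that
$$
|\varphi_n(L_y)|\to0\quad\text{and}\quad\mathcal H^1(L_y\setminus W)=0\qquad\text{for all }y\notin N.
$$

Let $y\notin N$, and let $C\subset L_y$ be connected with $\mathcal H^1(C)>0$. Then $C$ contains a point of $W$. The sets $\varphi_n(C)$ are intervals whose lengths tend to zero, so $\varphi_n\to1$ at every point of $C$.

Thus $E^*\setminus f^{-1}(N)\subset W$. Since $|W\cap Z|=0$, we obtain (2). ∎

This section used only $v\in L^1$.

## 5. Proof of (i) ⇒ (ii)

Call an integral curve $\gamma$ *moving* if $v(\gamma(t))\ne0$ for a.e. $t$.

**Lemma 4 (no branching).** *Let $\gamma_1,\gamma_2$ be moving integral curves on a compact interval $I$, both lying in one set that contains no triod. If $\gamma_1(t_0)=\gamma_2(t_0)$ at an interior point $t_0$ of $I$, then $\gamma_1=\gamma_2$.*

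*Proof.* The set $K=\gamma_1(I)\cup\gamma_2(I)$ is compact and arcwise connected, and it has finite positive length. It is classical that such a set without triods is an arc or a Jordan curve (cf. [ABC13, Lemma 2.17]). We recall the argument.

If $A\subset K$ is closed and nonempty, any $x\in K\setminus A$ can be joined to $A$ by an arc in $K$ that meets $A$ only at its last point. If $A$ is a Jordan curve, this creates a triod. So $K$ either is a Jordan curve or contains none. Assume the latter. If $A$ is an arc, the new arc must end at an endpoint of $A$, and so it prolongs $A$. Letting $x$ run through a dense sequence, we get increasing arcs with dense union and bounded length. Their arclength parametrizations combine into a 1-Lipschitz injection of a bounded interval. Its extension to the closed interval covers $K$, and is injective because $K$ contains no Jordan curve.

Let $c$ parametrize $K$ by arclength, periodically if $K$ is a Jordan curve. Write $\gamma_i=c\circ s_i$ with $s_i$ continuous, normalized so that $s_1(t_0)=s_2(t_0)=0$. For nearby $t<t'$, the set $\gamma_i([t,t'])$ contains an arc of length $|s_i(t')-s_i(t)|$. Hence
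$$
|\gamma_i(t')-\gamma_i(t)|\le|s_i(t')-s_i(t)|\le\int_t^{t'}|\dot\gamma_i|.
$$
So $s_i$ is absolutely continuous and $\dot s_i\ne0$ a.e. In particular, preimages of null sets under $s_i$ are null, and we may differentiate $c\circ s_i$ a.e. This gives
$$
\dot s_i=k(s_i)\quad\text{a.e.},\qquad\text{where }k=c'\cdot(v\circ c).
$$

By the substitution rule for absolutely continuous functions,
$$
\int_{s_i(t)}^{s_i(t')}\operatorname{sgn}k(\sigma)\,d\sigma=\int_t^{t'}|\dot s_i|>0\qquad\text{whenever }t<t'.
$$
So $s_i$ is injective, hence strictly monotone. Since $s_i$ maps null sets to null sets, $k$ has one strict sign a.e. on $s_i(I)$. Both ranges contain a neighbourhood of $0$, so the sign is the same for $i=1,2$. Substituting again,
$$
\int_0^{s_i(t)}\frac{d\sigma}{k(\sigma)}=t-t_0\qquad(i=1,2).
$$
The integral is strictly monotone in its upper limit on $s_1(I)\cup s_2(I)$. Therefore $s_1=s_2$. ∎

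Assume (2), and let $\rho$ be a bounded solution of (1). After an affine change of $\rho$, we may assume $0\le\rho\le1$. Using (F1) for the field $-v$, extend $\rho$ backwards to a solution on $I=[-1,T]$ with the same bounds. This makes $0$ an interior time.

Both $\rho\mathbf 1_D$ and $(1-\rho)\mathbf 1_D$ are nonnegative solutions. Let $\eta_1,\eta_2$ represent them as in (F4), and put $\eta=\eta_1+\eta_2$. Then $\eta_1=r\eta$ for a Borel function $0\le r\le1$, and
$$
(e_t)_\#\eta=\mathbf 1_D\,dx,\qquad (e_t)_\#(r\eta)=\rho_t\mathbf 1_D\,dx\qquad(t\in I). \tag{8}
$$
By (8) and Fubini's theorem, for any given null set, $\eta$-a.e. curve spends zero time in it. Likewise, for any given $h\in L^1(\mathbb R^2)$, we have $h\circ\gamma\in L^1(I)$ for $\eta$-a.e. $\gamma$.

**Step 1: almost every curve lies entirely in one level set.**

Let $f_\varepsilon(x)$ be the average of $f$ over $B(x,\varepsilon)$. Then $f_\varepsilon\in C^1$, and $\nabla f_\varepsilon$ is the corresponding average of $\nabla f$. Outside a fixed null set, $v\cdot\nabla f_\varepsilon\to v\cdot\nabla f=0$ as $\varepsilon\to0$. Moreover,
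$$
|v\cdot\nabla f_\varepsilon|\le|v|\,\mathcal M|v|\in L^1,
$$
because the Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^2$. So, for $\eta$-a.e. $\gamma$, dominated convergence gives
$$
\sup_{t\in I}|f_\varepsilon(\gamma(t))-f_\varepsilon(\gamma(0))|\le\int_I|v\cdot\nabla f_\varepsilon|(\gamma(t))\,dt\longrightarrow0.
$$
By (8), we also have $f_\varepsilon(\gamma(0))\to f(\gamma(0))$ for $\eta$-a.e. $\gamma$. By the definition of the precise representative, $f(\gamma(t))=f(\gamma(0))$ for every $t\in I$.

**Step 2: almost every curve is constant, or is moving in a level set without triods.**

By (F5), we may enlarge the null set $N$ in (2) so that $L_y$ contains no triod for $y\notin N$. By (F2), $v=0$ a.e. on $f^{-1}(N)$. Hence the two sets
$$
P\cap f^{-1}(N)\qquad\text{and}\qquad (Z\cap E^*)\setminus f^{-1}(N)
$$
are null, and $\eta$-a.e. curve spends zero time in them.

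Take such a curve $\gamma$, lying in $L_y$. If $y\in N$, then $v(\gamma)=0$ a.e., so $\gamma$ is constant. Suppose $y\notin N$ and $\gamma$ is not constant. Then $\gamma(I)$ is connected and has positive length, so it lies in $E^*$. Therefore $\gamma$ spends zero time in $Z$, which means that it is moving.

**Step 3: for every $t\in(-1,T)$, the map $e_t$ is injective on a set of full $\eta$-measure.**

Split $\eta=\eta^c+\eta^m$ into its restrictions to constant and to nonconstant curves. Constant integral curves lie in $Z$. By (8), the measure
$$
(e_t)_\#\eta^m=\mathbf 1_D\,dx-(e_0)_\#\eta^c
$$
does not depend on $t$. By Step 2 and Fubini's theorem, it gives no mass to $Z$ for a.e. $t$, and hence for every $t$.

Fix $t\in(-1,T)$. Discard the exceptional curves of Step 2 and the $\eta$-null set of nonconstant curves with $\gamma(t)\in Z$. Suppose that two remaining curves pass through the same point $x$ at time $t$. If $x\in Z$, both are constant, so they coincide. Otherwise both are moving in the triod-free set $L_{f(x)}$, and they coincide by Lemma 4.

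**Step 4: renormalization.**

Let $0\le t<T$. By Step 3 and Lemma 1, $r=\theta_t\circ e_t$ holds $\eta$-a.e. for some bounded Borel $\theta_t$. By (8), $\theta_t=\rho_t$ a.e. in $D$. Consequently, for every $\beta\in C^1(\mathbb R)$,
$$
(e_t)_\#\big(\beta(r)\eta\big)=\beta(\rho_t)\mathbf 1_D\,dx\qquad(0\le t<T).
$$
Integrate the identity
$$
\varphi(\gamma(t))-\varphi(\gamma(0))=\int_0^t(v\cdot\nabla\varphi)(\gamma(s))\,ds
$$
against $\beta(r)\eta$. This gives (6) for $\beta(\rho)\mathbf 1_D$, with datum $\beta(\rho_0)\mathbf 1_D$. Outside $D$ we have $v=0$ and $\rho_t=\rho_0$. So $\beta(\rho)$ solves (1) with datum $\beta(\rho_0)$. This proves (ii) and completes the proof of Theorem B. ∎

## References

[Ai] M. Aizenman, *On vector fields as generators of flows: a counterexample to Nelson's conjecture*, Ann. of Math. 107 (1978), 287–296.

[ABC13] G. Alberti, S. Bianchini, G. Crippa, *Structure of level sets and Sard-type properties of Lipschitz maps*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013), 863–902.

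[ABC14] G. Alberti, S. Bianchini, G. Crippa, *A uniqueness result for the continuity equation in two dimensions*, J. Eur. Math. Soc. 16 (2014), 201–234.

[Am] L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.

[ACMM] L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, *Connected components of sets of finite perimeter and applications to image processing*, J. Eur. Math. Soc. 3 (2001), 39–92.

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BB] S. Bianchini, P. Bonicatto, *A uniqueness result for the decomposition of vector fields in $\mathbb R^d$*, Invent. Math. 220 (2020), 255–393.

[BBG] S. Bianchini, P. Bonicatto, N. A. Gusev, *Renormalization for autonomous nearly incompressible BV vector fields in two dimensions*, SIAM J. Math. Anal. 48 (2016), 1–33.

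[BG] S. Bianchini, N. A. Gusev, *Steady nearly incompressible vector fields in two-dimension: chain rule and renormalization*, Arch. Ration. Mech. Anal. 222 (2016), 451–505.

[BT] S. Bianchini, D. Tonon, *A decomposition theorem for BV functions*, Commun. Pure Appl. Anal. 10 (2011), 1549–1566.

[DG] R. V. Dribas, N. A. Gusev, *On chain rule and renormalization*, arXiv:2606.08330.

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, revised ed., CRC Press, 2015.

[GK] N. A. Gusev, M. V. Korobkov, *The Nelson conjecture and chain rule property*, arXiv:2411.09338.

[GK2] N. A. Gusev, M. V. Korobkov, *Decomposition of weakly differentiable functions into monotone parts*, J. Math. Sci. 294 (2025), 124–135.

[GKPZ] N. A. Gusev, M. V. Korobkov, E. Yu. Panov, K. Yu. Zamana, *On flows generated by square-integrable vector fields*, arXiv:2609.03831.

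[MSZ] J. Malý, D. Swanson, W. P. Ziemer, *The co-area formula for Sobolev mappings*, Trans. Amer. Math. Soc. 355 (2003), 477–492.

[Mo] R. L. Moore, *Concerning triods in the plane and the junction points of plane continua*, Proc. Natl. Acad. Sci. USA 14 (1928), 85–88.

[WY] S. Wenger, R. Young, *Lipschitz homotopy groups of the Heisenberg groups*, Geom. Funct. Anal. 24 (2014), 387–402.
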